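\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\title{Nodal domains of the antisymmetric modes\\ of the equilateral triangle billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the number of nodal domains of every antisymmetric Lam\'e mode of the equilateral triangle, or equivalently of every Lam\'e eigenfunction of the $30^\circ$--$60^\circ$--$90^\circ$ triangle. Four recurrence relations are proved, which reduce any mode to the ground state in the manner of Euclid's algorithm. They come from an exact combinatorial model of the nodal pattern. The normalised nodal count is then shown to have a limiting distribution, which is given explicitly, has no atoms, and is supported on $[0,(3\sqrt3-4)/2\pi]$. The upper limit of the normalised count is $12\sqrt3/13\pi$.
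\end{abstract}

\section{Introduction}

The lines on which sand collects in Chladni's experiment divide a plate into regions that move in opposite directions. For an eigenfunction of a billiard these regions are the nodal domains, the components of the set where the function does not vanish. With Dirichlet conditions, their number $\nu_j$ for the $j$th eigenfunction is at most $j$ \cite{courant}, and $\limsup\nu_j/j<0.692$ \cite{pleijel}. Blum, Gnutzmann and Smilansky \cite{bgs} proposed the distribution of $\nu_j/j$ as a signature of the classical dynamics. In a separable billiard the count is essentially a product of quantum numbers. The three integrable triangles are the simplest systems in which it is not.

For the right isosceles triangle, Aronovitch, Band, Fajman and Gnutzmann \cite{abfg} gave a counting algorithm and inferred a recursion from its output. Samajdar and Jain \cite{sj1} studied the equilateral triangle. For the modes that are symmetric about an altitude, they found numerically that $\nu_{m+6n,n}-2\nu_{m+3n,n}+\nu_{m,n}=3n^2$. They set aside the antisymmetric modes, which make up the other half of the spectrum. In a sequel \cite{sj2}, reviewed in \cite{rmp}, they observed that this second difference vanishes for the antisymmetric modes, and estimated the first difference to be about $n^2+1$. A relation of this kind connects only modes with the same $n$. It leaves an unknown constant in each residue class of $m$ modulo $3n$, so it gives neither the count nor its statistics. The few modes that attain Courant's bound were found by B\'erard and Helffer \cite{bh}.

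Here we solve the counting problem for the antisymmetric modes (Section 2) and derive their nodal statistics (Section 3). The symmetric modes are not treated. The idea of using the nodal lines of the separate terms of an eigenfunction as a grid is taken from \cite{abfg}. Height functions and the removal of innermost loops are familiar from corner percolation \cite{pete,hooper}, although no result on that model is used.

Let $\mathcal D$ be the triangle with vertices $(0,0)$, $(\pi,0)$ and $(\pi/2,\sqrt3\pi/2)$, and let $\HH$ be its open half below the altitude $y=x/\sqrt3$. The antisymmetric modes are
\begin{align}
\psi^s_{m,n}={}&\sin\tfrac{2(2m-n)x}{3}\sin\tfrac{2ny}{\sqrt3}
+\sin\tfrac{2(m-2n)x}{3}\sin\tfrac{2my}{\sqrt3}
-\sin\tfrac{2(m+n)x}{3}\sin\tfrac{2(m-n)y}{\sqrt3},\label{wf}
\end{align}
with integers $m>2n>0$. They are odd under reflection in each side of $\HH$ and form a complete orthogonal set of Dirichlet eigenfunctions of $\HH$ \cite{mccartin,bh}. We use the labels
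\[
p=n\ge1,\qquad q=m-2n\ge1,
\]
and write $\psi_{p,q}$ for \eqref{wf}. Its eigenvalue is $\frac{16}9E(p,q)$, where $E(p,q)=3p^2+3pq+q^2$. The number of its nodal domains in $\HH$ is denoted by $\nu(p,q)$, so that it has $2\nu(p,q)$ domains in $\mathcal D$. Throughout, $\|t\|$ is the distance from $t$ to the nearest integer.

\section{The pattern of nodal domains}

We have $\psi_{dp,dq}(x,y)=\psi_{p,q}(dx,dy)$ and $\psi_{q,3p}(x,y)=\pm\psi_{p,q}(\sqrt3y,\sqrt3x)$. These two changes of variable carry $\HH$ onto unions of $d^2$ and of three of its mirror images. Hence
\begin{equation}\label{tiling}
\nu(dp,dq)=d^2\nu(p,q),\qquad \nu(q,3p)=3\nu(p,q).
\end{equation}
These relations reduce every pair to one with $\gcd(3p,q)=1$. Such pairs are called non-tiling, and only they are considered in the rest of this section.

\subsection{The number of nodal domains}

\begin{theorem}\label{main}
We have $\nu(1,1)=1$, and for every non-tiling pair,
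\begin{align}
\nu(p,q+3p)-\nu(p,q)&=\Big\lfloor\frac{(p+1)(3p+1)}4\Big\rfloor,\label{r1}\\
\nu(p,3p-q)-\nu(p,q)&=\Big\lfloor\frac{(p+1)(3p+1)}4\Big\rfloor-\Big\lfloor\frac{(q+1)^2}3\Big\rfloor&&\text{if }2q<3p,\label{r2}\\
\nu(p+q,q)-\nu(p,q)&=\Big\lfloor\frac{(q+1)^2}4\Big\rfloor,\label{r3}\\
\nu(q-p,q)-\nu(p,q)&=\Big\lfloor\frac{(q+1)^2}4\Big\rfloor-p(p+1)&&\text{if }2p<q.\label{r4}
\end{align}
Together with \eqref{tiling}, these relations determine $\nu(p,q)$ for all $p,q\ge1$.
\end{theorem}

To see the last assertion, take a non-tiling pair other than $(1,1)$. It satisfies one of $q>3p$, $3p/2<q<3p$, $p>q$ and $q/2<p<q$. The corresponding relation expresses its count through that of a non-tiling pair with smaller $p+q$. The value $\nu(1,1)=1$ is that of the ground state.

Relation \eqref{r1} is the exact form of the difference equation of \cite{sj2}. Its right side equals $n^2+1$ for $n\le3$, but grows like $3n^2/4$. The theorem reproduces the counts tabulated in \cite{sj2}, namely $2,7,12,17,22$ for $n=2$ and $3,13,23,33,43$ for $n=3$. Further values are listed in Table \ref{tab1}. Some can be reached in two ways: \eqref{r2} gives $\nu(3,5)=\nu(3,4)+2$, while \eqref{r4} gives $\nu(3,5)=\nu(2,5)+3$.

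\begin{table}[h]
\centering\small
\begin{tabular}{c|ccccccccccccccc}
\hline
$p$&1&1&2&1&3&1&3&4&2&1&3&1&5&3&2\\
$q$&1&2&1&4&1&5&2&1&5&7&4&8&1&5&7\\
$E$&7&13&19&31&37&43&49&61&67&73&79&91&91&97&103\\ \hline
$\nu$&1&2&2&3&3&4&4&4&6&5&7&6&5&9&7\\ \hline
\end{tabular}
\caption{All non-tiling pairs with $E<109$, with their counts from Theorem \ref{main}.}\label{tab1}
\end{table}

The recurrences are proved in the next three subsections.

\subsection{The cells of two triangular lattices}

Put $t_1=2y/\sqrt3$, $t_2=x-y/\sqrt3$ and $t_3=-x-y/\sqrt3$, with indices taken modulo 3. The function \eqref{wf} is the alternating sum of a plane wave over the dihedral group of order 12. Its first and second terms may each be written as a product in the variables $t_1$ and $t_3-t_2$. Summing either product over the rotations through $120^\circ$ shows that $\psi_{p,q}=\pm u$, where
\begin{equation}\label{u}
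u=\sum_{j=1}^3\sin\theta_j\sin\zeta_j,\qquad \zeta_j=k(\theta_{j+2}-\theta_{j+1}),\qquad k=1+2\tau,
\end{equation}
with either of the choices
\begin{equation}\label{forms}
\text{(I)}\quad\theta_j=p\,t_j,\quad\tau=\frac q{3p};\qquad\qquad
\text{(II)}\quad\theta_j=\frac q3(t_{j+2}-t_{j+1}),\quad\tau=\frac pq .
\end{equation}
We treat both choices together. In each, $\sum\theta_j=\sum\zeta_j=0$, and $\nabla\zeta_j$ is perpendicular to $\nabla\theta_j$ and $\sqrt3k$ times as long.

The $\theta$-lines $\theta_j\in\pi\Z$ and the $\zeta$-lines $\zeta_j\in\pi\Z$ form two triangular lattices. Let $\Sigma$ be the union of all these lines. On each of them $u$ factorises; for example,
\begin{equation}\label{prod}
\begin{aligned}
u&=2\sin\tfrac{\zeta_2-\zeta_3-l\pi}2\,\sin\theta_2\,\cos\tfrac{\zeta_1-l\pi}2&&\text{on }\theta_1=l\pi,\\
u&=2\sin\tfrac{\theta_2-\theta_3-l\pi}2\,\sin\zeta_2\,\cos\tfrac{\theta_1-l\pi}2&&\text{on }\zeta_1=l\pi.
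\end{aligned}
\end{equation}
The first factor is constant along the line. If it is zero, the line is called a \emph{wall}. Thus the walls are the lines
\begin{equation}\label{walls}
\theta_j=l\pi\ \text{ with }3\tau l\in\Z,\qquad\quad
\theta_{j+2}-\theta_{j+1}=i\pi\ \text{ with }\tau i\in\Z,
\end{equation}
where $i,l\in\Z$. For a non-tiling pair they are exactly the mirrors of the group generated by the reflections in the sides of $\HH$. In particular, no wall meets $\HH$.

The lines of $\Sigma$ cut $\overline\HH$ into closed convex \emph{cells}. For a cell $C$, put $C^\pm=\{z\in C:\pm u(z)>0\}$.

\begin{lemma}\label{cell}
Each nonempty set $C^\pm$ is path connected and meets $\partial C$. If $C$ has sides on walls, they form a single arc, and $C^\pm$ contains a path tending to that arc.
\end{lemma}

\begin{proof}
The ground state of a triangle of the $\zeta$-lattice is $\prod\sin\zeta_j=-\frac14\sum\sin2\zeta_j$. Its eigenvalue $4|\nabla\zeta_1|^2$ exceeds the eigenvalue $|\nabla\zeta_1|^2+|\nabla\theta_1|^2$ of $u$. By domain monotonicity, no nodal domain lies in a cell. So every component of $C^\pm$ meets $\partial C$.

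By \eqref{prod}, on a line that is not a wall, $u$ vanishes only at lattice vertices and at crossings with a perpendicular line of $\Sigma$. Two walls meet only at a corner of $\HH$. Therefore $C$ has angle at most $\pi/2$ at every vertex where $u=0$. Four such vertices would make $C$ a rectangle. But $C$ is the intersection of a $\theta$-triangle and a $\zeta$-triangle, and has no parallel sides. So the zero vertices divide $\partial C$ into at most three arcs, on each of which $u$ is positive, negative or identically zero. Any two of the arcs have a common end, which proves the statement about walls.

It remains to join two arcs of the same sign near a common end $v$. If $u$ vanishes to order $d$ at $v$, its nodal set near $v$ consists of $2d$ curves leaving $v$ at equal angles $\pi/d$, with alternating signs between them \cite{cheng}. By \eqref{prod}, $d\le2$. If $d=2$, both varying factors vanish at $v$, so $v$ is a lattice vertex and the angle of $C$ there is at most $\pi/3$. In either case the angle is less than $\pi/d$. Since both sides have the same sign, no nodal curve enters $C$ at $v$.
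\end{proof}

This lemma allows $u$ to be replaced by a simpler pattern of signs. By a \emph{regular pattern} we mean a decomposition $\HH\setminus Z=P^+\cup P^-$ into disjoint open sets of the following kind. The set $Z$ consists of finitely many piecewise smooth closed curves and crosscuts of $\HH$, which are simple and disjoint even at their ends, and each has $P^+$ on one side and $P^-$ on the other.

\begin{lemma}\label{compare}
Suppose that a regular pattern satisfies the following conditions.
\begin{enumerate}
\item[(i)] $\pm u>0$ at all but finitely many points of $P^\pm\cap\Sigma$.
\item[(ii)] Every component of $P^+$ or $P^-$ meets $\Sigma$.
\end{enumerate}
Then the number of these components is $\nu(p,q)$.
\end{lemma}

\begin{proof}
Call a point of $P^\pm\cap\Sigma$ an anchor if $\pm u>0$ there. Two anchors in a component $U$ of $P^+$ are joined in $U$ by a path that meets $\Sigma$ only at finitely many anchors. By Lemma \ref{cell}, each portion of this path in a cell $C$ can be rerouted through $C^+$. So all anchors of $U$ lie in one positive nodal domain $D(U)$. We show that $U\mapsto D(U)$ is a bijection; the negative domains are treated in the same way.

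A positive domain $D$ contains a segment of $\Sigma$, by Lemma \ref{cell}. By (i), a generic point of this segment is in the closure of $P^+$. Hence some component $U$ meets the interior of an adjacent cell $C$. By (ii), $U$ has an anchor on $\partial C$. Since $C^+\subset D$, we get $D=D(U)$.

Now let $z_1,z_2$ be anchors of different components of $P^+$. As $\HH$ is a disc, some curve of $Z$ separates them. Push it slightly into $P^-$, so that it crosses $\Sigma$ at finitely many anchors, and so that any ends lie inside wall sides of cells. It cannot stay within one cell, since it separates anchors. Reroute each portion through the corresponding set $C^-$, letting the ends slide along the wall arcs. The cells are convex and do not contain $z_1,z_2$ in their interiors. So this is a homotopy avoiding $z_1$ and $z_2$, and it preserves the intersection number modulo 2 with any path from $z_1$ to $z_2$ in $\HH$. Every such path therefore meets $\{u<0\}$, and the two anchors lie in different nodal domains.
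\end{proof}

\subsection{A model for the nodal pattern}

The altitudes of the $\theta$-triangles lie on the lines $\theta_{j+2}-\theta_{j+1}=i\pi$; we call $i$ the number of the altitude. With the $\theta$-lines they cut the plane into right triangles, called \emph{alcoves}, and $\overline\HH$ is a union of alcoves. Inside an alcove the three quantities $|\sin\theta_j|$ have a fixed strict order.

Two alcoves with a common hypotenuse form a \emph{kite}, and that hypotenuse is its \emph{axis}. Four alcoves with a common right-angled vertex form a \emph{rhombus}. In each kite we retain only the term of \eqref{u} with the largest $|\sin\theta_j|$, whose nodal lines are parallel to the axis. The model pattern is the sign of this term, with two corrections described below. The set $Z$ consists of the points where this sign changes.

If the axis of a kite lies on the altitude with number $i$, then $\zeta_j=k\pi i$ on it. We call a kite in $\overline\HH$ \emph{marked} if $2\tau i\notin\Z$. The retained term then has a constant sign on the axis, called the sign of the kite. For an unmarked kite, the retained term changes sign across the axis.

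\paragraph{The rhombi.}
After a cyclic change of indices, a rhombus $R$ is given by
\[
\theta_3-\theta_2=(i+\sigma)\pi,\qquad\theta_1=(l+\rho/3)\pi,\qquad|\sigma|+|\rho|\le1,
\]
where $i+l$ is odd. Suppose that $R$ meets $\HH$. Choose $a,b\in[-\frac12,\frac12]$ with $a\equiv\tau i-\frac12$ and $b\equiv3\tau l-\frac12$ modulo 1. By \eqref{walls}, the diagonal $\sigma=0$ is a wall exactly when $|a|=\frac12$. In that case we choose the sign of $a$ so that $a\sigma<0$ on $R\cap\HH$. We do the same for $b$ and $\rho$.

With $X=a+k\sigma/2$ and $Y=b+k\rho/2$, substitution in \eqref{u} gives
\begin{equation}\label{local}
\epsilon_R\,u=|\sin\theta_2|\cos\pi(X-Y)+|\sin\theta_3|\cos\pi(X+Y)\pm\sin\theta_1\sin2\pi X,
\end{equation}
where $\epsilon_R=\pm1$. The $\zeta$-lines are $2X\in\Z$ and $X\pm Y\in\frac12+\Z$. The coefficient $|\sin\theta_1|$ is the smallest of the three, and $|\sin\theta_3|$ is the largest where $\sigma\rho>0$. In the alcove where $(\sigma,\rho)$ has signs $(\alpha,\beta)$, the retained term therefore has the sign of $\epsilon_R\sin\pi H$, where
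\[
H=\tfrac12+\alpha a+\beta b+\tfrac k2\big(|\sigma|+|\rho|\big).
\]
In an alcove of $\HH$, the height $H$ rises from a value below $\frac32$ at the centre to
\begin{equation}\label{height}
h_{\alpha\beta}=1+\tau+\alpha a+\beta b
\end{equation}
on the hypotenuse. The kite is marked exactly when $h_{\alpha\beta}\notin\Z$. By our choice of signs, $\HH$ contains an alcove with the lowest possible value
\begin{equation}\label{hmin}
h_R=1+\tau-|a|-|b|=\tau+\|\tau i\|+\|3\tau l\|>0.
\end{equation}

Define the \emph{layers} of $R\cap\HH$ by $L_0=\{H<1\}$ and $L_h=\{h<H<h+1\}$ for integers $h\ge1$. We give $L_h$ the sign $(-1)^h\epsilon_R$. This is the first correction, since it changes the pattern where $H\le0$.

Across a diagonal that is not a wall, $H$ jumps by the constant $2|a|$ or $2|b|$, which is less than 1. Hence different layers of the same sign do not touch, and a layer present in two adjacent alcoves crosses their common side. The layer $L_0$ is present in the alcoves where $H<1$ at the centre. For $h\ge1$, the layer $L_h$ is present in those with $h_{\alpha\beta}>h$. Either family of alcoves is connected by adjacency, so every nonempty layer is connected.

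The $\lfloor h_R\rfloor$ layers with $h+1\le h_R$ reach no marked axis; we call them \emph{inner}. Every other nonempty layer does reach one. Indeed, in passing from the lowest alcove to the highest, $h_{\alpha\beta}$ rises in steps smaller than 1, and so takes a value in $(h,h+1)$.

\paragraph{The vertices.}
Let $V$ be a vertex $\theta_j=\pi n_j$ of the $\theta$-lattice in $\overline\HH$, not a corner of $\HH$. The altitudes through $V$ have numbers $i_j=n_{j+2}-n_{j+1}$, and the linear part of $u$ at $V$ is
\begin{equation}\label{lin}
\ell_V=\sum_jc_j(\theta_j-\pi n_j),\qquad c_j=\sin2\pi\tau i_j .
\end{equation}
The second correction is to use the sign of $\ell_V$ in a sufficiently small disc around $V$.

The two kites at $V$ that retain the $j$th term have signs $\pm\operatorname{sgn}c_j$ if $c_j\ne0$, and are unmarked otherwise. Since $i_1-i_2=3n_3$ and $i_1+i_2=-i_3$, the equality $c_1=c_2$ holds only if $\theta_3=\pi n_3$ is a wall or $c_3=0$. If all the $c_j$ were equal, two walls would pass through $V$, and $V$ would be a corner. So $\ell_V\neq0$, and it divides the disc into two half-discs of opposite signs. There are two cases.
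\begin{enumerate}
\item[(a)] No $c_j$ is zero. All kites at $V$ are marked, and $\ell_V$ vanishes on a $\theta$-line only if it is a wall. Each half-disc in $\HH$ is joined to a kite, because $\ell_V$ has the sign of the kite on the axes for which $|c_j|$ is largest.
\item[(b)] Some $c_j$ is zero, say $c_3$. Then $c_1=\pm c_2\ne0$, and $\ell_V$ vanishes on the $\theta_3$-line or on the altitude perpendicular to it. Each half-disc contains the sectors of two marked kites, both of its own sign. Every other alcove in it is adjacent to one of these kites across a $\theta$-line that is not a wall. If such an alcove has the sign of the half-disc near $V$, it already shares a layer with that kite.
\end{enumerate}
In both cases the disc creates no new component. Its only effect on connectivity is to join marked kites.

\begin{lemma}\label{model}
The model pattern is regular and satisfies (i) and (ii).
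\end{lemma}

\begin{proof}
For (i), first ignore the corrections. On a $\zeta$-line one term of \eqref{u} vanishes, and the other two have equal $|\sin\zeta_j|$. Inside a kite, either the retained term is the vanishing one and the line lies in $Z$, or $u$ has the sign of the retained term. On a diagonal of a rhombus that belongs to $\Sigma$, the last term of \eqref{local} vanishes. Off $Z$, the other two terms have the sign of the pattern there.

To check the first correction, reflect the coordinates so that $a,b\ge0$. The set $H\le0$ is then $\{X\le a,\ Y\le b,\ X+Y\ge\frac12\}$. Apart from walls and isolated points, it meets $\Sigma$ only on the lines $X+Y=\frac12$ and $Y=b$. There $\epsilon_Ru$ equals $(|\sin\theta_2|\pm\sin\theta_1)\sin2\pi X$ and $2|\sin\theta_2|\cos\pi X\cos\pi b$ respectively, and both are positive. In a small disc, $\Sigma$ consists of rays from $V$. On each ray where $\ell_V\neq0$, the function $u$ has the sign of $\ell_V$. This proves (i).

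For (ii), the layer $L_0$ contains a piece of the line $X=0$ next to the point $(X,Y)=(0,b)$. This point is in $R$, because $k>1$. In the highest alcove, any other nonempty layer contains a level segment whose height exceeds that of the centre by more than $\frac12$. Along this segment $X$ varies by more than $\frac12$, so it crosses a line $2X\in\Z$.

The number of branches of $Z$ at a point of $\HH$ is even. For regularity it is thus enough to show that at most three branches meet at an interior point, and at most one at a boundary point. This is clear except at the following places.

\emph{Diagonals.} Level lines from both sides arrive at the same point only if the jump of $H$ is zero. Then the diagonal is not part of $Z$.

\emph{Centres of rhombi.} At most one alcove has $H\ge1$ at the centre, and none does if the centre is on a wall.

\emph{Centroids of $\theta$-triangles.} Each of the three altitudes gives two rays, an axis and a half-diagonal. The axis is in $Z$ only if $\tau i\in\frac12+\Z$. Then $a=0$ on the opposite half-diagonal, which is not in $Z$. This leaves at most three branches. If exactly one altitude is a wall, the two rays in $\HH$ are an axis and a half-diagonal. Their numbers satisfy $\tau i\equiv-\tau i'$ modulo 1, so the same argument leaves at most one branch. If more altitudes are walls, no ray lies in $\HH$.

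\emph{The small circles.} Four branches require the zero line of $\ell_V$ to continue a ray of $Z$. By (a) and (b), this happens only along the $\theta_3$-line in case (b). There the signs inside and outside the circle agree.

\emph{Corners of $\HH$ at $\theta$-vertices.} An acute corner contains at most one ray. At a right angle the numbers $\tau i_j$ are $0,\frac12,\frac12$ modulo 1. Of the two rays in $\HH$, the one on a $\theta$-line then has $b=0$ and is not in $Z$.
\end{proof}

\subsection{Origin of the recurrence relations}

Say that two marked kites are \emph{linked} if one of the following holds.
\begin{enumerate}
\item[(R)] They overlap the same rhombus and have the same value of $\lfloor h_{\alpha\beta}\rfloor$ in it.
\item[(V)] They have the same sign and a common vertex $V$ as in \eqref{lin}, and $\ell_V$ takes that sign somewhere in each of them.
\end{enumerate}
Let $\Gamma(\tau)$ be the number of classes of marked kites generated by these links. Each component of the model is either an inner layer or contains the axes of exactly one class. Lemmas \ref{compare} and \ref{model} and formula \eqref{hmin} give
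\begin{equation}\label{count}
\nu(p,q)=\Gamma(\tau)+S(\tau),\qquad
S(\tau)=\sum_{R\cap\HH\neq\emptyset}\big\lfloor\tau+\|\tau i\|+\|3\tau l\|\big\rfloor .
\end{equation}

The term $\Gamma(\tau)$ is the nonlocal part of the count, and we never need to evaluate it. Keep the $\theta$-lattice and $\HH$ fixed, and replace $\tau$ by a positive number $\tau'=K\pm\tau$ with $K\in\Z$. The walls and the marked kites do not change.

For the upper sign, $a$, $b$ and the $c_j$ are unchanged, and every $h_{\alpha\beta}$ increases by $K$. For the lower sign, the $c_j$ change sign, which does not affect (V). The number $a$ also changes sign, unless it belongs to a wall, in which case $\alpha a=-\frac12$ throughout $R\cap\HH$. The same is true of $b$. So each $h_{\alpha\beta}$ becomes $K_R-h_{\alpha\beta}$, with an integer $K_R$ depending only on $R$. The heights of marked kites are not integers, so (R) is not affected either. Thus
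\begin{equation}\label{inv}
\Gamma(K\pm\tau)=\Gamma(\tau).
\end{equation}

With the choice (I) in \eqref{forms}, the substitutions $\tau\mapsto\tau+1$ and $\tau\mapsto1-\tau$ are those of \eqref{r1} and \eqref{r2}. With the choice (II) they are those of \eqref{r3} and \eqref{r4}. By \eqref{count} and \eqref{inv}, the four differences in Theorem \ref{main} are differences of $S$. These are elementary counts of lattice points. They are evaluated in Appendix A, which completes the proof of the theorem.

\section{Nodal domain statistics}

\subsection{The quadratic part of the count}

We now use $x,y$ as auxiliary variables. The quadrant $p,q\ge0$ is the union of the five cones in Table \ref{tab2}, each a linear image of the quadrant $x,y\ge0$. On each cone define $T(p,q)=(x,y)$, and define $g(p,q)$ by the table. The definitions agree on common edges, so $T$ and $g$ are continuous.

The five maps $(x,y)\mapsto(p,q)$ are compositions of the substitutions in Theorem \ref{main}. In order, they are: \eqref{r1}; \eqref{r3} then \eqref{r2}; \eqref{r1}, \eqref{r4}, then \eqref{r2}; \eqref{r1} then \eqref{r4}; and \eqref{r3}. In each case $g$ is the sum of the quadratic parts of the corresponding increments.

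\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
\hline
&$(p,q)$&$g$&$E(p,q)-E(x,y)$&$pq-xy$\\ \hline
1&$(x,\,3x+y)$&$\frac34x^2$&$18x^2+6xy$&$3x^2$\\
2&$(x+y,\,3x+2y)$&$\frac34x^2+\frac32xy+\frac23y^2$&$18x^2+30xy+12y^2$&$3x^2+4xy+2y^2$\\
3&$(2x+y,\,3x+2y)$&$2x^2+\frac52xy+\frac23y^2$&$36x^2+42xy+12y^2$&$6x^2+6xy+2y^2$\\
4&$(2x+y,\,3x+y)$&$2x^2+\frac32xy+\frac14y^2$&$36x^2+30xy+6y^2$&$6x^2+4xy+y^2$\\
5&$(x+y,\,y)$&$\frac14y^2$&$6xy+6y^2$&$y^2$\\ \hline
\end{tabular}
\caption{The five cones, which are separated by the rays $q/p=3,\,2,\,\frac32,\,1$.}\label{tab2}
\end{table}

Define
\begin{equation}\label{N}
N(p,q)=\sum_{n\ge0}g\big(T^n(p,q)\big).
\end{equation}
The table shows that $0\le g\le\frac12(pq-xy)$ and $E-E\circ T\ge6xy$. Hence the product of the coordinates decreases along an orbit, and is at most $E(p,q)/6n$ after $n$ steps. The tail of \eqref{N} is at most half of this product. So the series converges locally uniformly, and $N$ is continuous and homogeneous of degree two. It vanishes on both axes. The substitution $(p,q)\mapsto(q,3p)$ commutes with $T$ and triples $g$, so $N$ obeys the tiling relations \eqref{tiling}.

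If one of the substitutions in Theorem \ref{main} raises $p+q$ by $\delta\ge1$, its increment exceeds its quadratic part by an amount in $[0,\delta]$. Indeed, the four excesses are
\[
\tfrac\delta3+\tfrac e4,\qquad\tfrac\delta3+\tfrac e4-\tfrac{e'}3,\qquad\tfrac\delta2+\tfrac e4,\qquad\tfrac\delta2+\tfrac e4,\qquad\text{with }e,e'\in\{0,1\}.
\]
The only non-tiling pairs on the edges of the cones are $(1,1)$ and $(1,2)$, where $N=\frac14$ and $N=\frac23$. Induction from these two pairs gives
\begin{equation}\label{err}
0\le\nu(p,q)-N(p,q)\le p+q\qquad\text{for non-tiling }(p,q).
\end{equation}
By \eqref{tiling}, the same holds for every pair with the upper bound $3(p+q)\gcd(p,q)$.

We shall also need the largest value of $N/E$. In cones 1, 2, 4 and 5 we have $g\le\frac1{18}(E-E\circ T)$. In cone 3 we have
\[
g=\tfrac1{18}(E-E\circ T)+\tfrac16xy,\qquad E-E\circ T\ge(42+24\sqrt3)xy,
\]
with equality when $y=\sqrt3x$. Summing along an orbit gives
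\begin{equation}\label{cstar}
N\le c_*E,\qquad c_*=\frac{9-4\sqrt3}{36}.
\end{equation}
The ray $q=\sqrt3p$ lies in cone 3 and is contracted to the origin by $T$. So equality holds in \eqref{cstar} on that ray.

\subsection{The normalised number of nodal domains}

Arrange the functions $\psi_{p,q}$ by increasing eigenvalue, in any order within a degenerate level. Let $\nu_j$ be the count of the $j$th function, and put $\xi_j=\nu_j/j$. Counting lattice points gives $j\sim\pi E/6\sqrt3$. On $\mathcal D$ the count is doubled and the index is asymptotically doubled, so the following statements apply there as well. Define
\begin{equation}
\Xi(\varphi)=\frac{6\sqrt3}\pi\,N\Big(\tfrac2{\sqrt3}\sin\varphi,\ 2\sin\big(\tfrac\pi6-\varphi\big)\Big),\qquad0\le\varphi\le\frac\pi6 .
\end{equation}

\begin{theorem}\label{stat}
For every $\lambda>0$, the distribution of $\xi_j$ over the modes with $E_0\le E\le(1+\lambda)E_0$ converges weakly, as $E_0\to\infty$, to
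\begin{equation}
P(\xi)=\frac6\pi\int_0^{\pi/6}\delta\big(\xi-\Xi(\varphi)\big)\,d\varphi .
\end{equation}
This distribution has no atoms, and its support is $[0,(3\sqrt3-4)/2\pi]$. Moreover,
\begin{equation}
\limsup_{j\to\infty}\xi_j=\frac{12\sqrt3}{13\pi}.
\end{equation}
\end{theorem}

\begin{proof}
Write $(p,q)=\sqrt E\,\big(\frac2{\sqrt3}\sin\varphi,2\sin(\frac\pi6-\varphi)\big)$. These are polar coordinates for the quadratic form $E$, so $\varphi$ is asymptotically uniform over the lattice points of the window. The proportion of these points with $\gcd(p,q)>d$ is $O(1/d)$. For the others, \eqref{err} and its extension give $\xi_j=\Xi(\varphi)+o(1)$ uniformly, for each fixed $d$. Since $\Xi$ is continuous, the convergence follows. The support is the range of $\Xi$, which is $[0,6\sqrt3c_*/\pi]$ by \eqref{cstar}.

Suppose that $P$ has an atom, so that $N=cE$ on a set of directions of positive measure. Parametrise directions by the segment $p+q=1$, and choose an irrational density point of this set. Its first $n$ steps under $T$ determine a product $\gamma$ of the matrices in Table \ref{tab2}. This product has determinant $\pm1$. It maps the segment projectively onto an interval that contains the point and has length $1/\mu_1\mu_2$, where $\mu_1,\mu_2$ are the column sums of $\gamma$. These lengths tend to zero.

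We have $\frac13\le\mu_1/\mu_2\le3$ whenever the last step is of type 2, 3 or 4, or the last two steps are of types 1 and 5 in that order. This happens infinitely often, because neither type 1 nor type 5 can repeat for ever. For such $n$ the derivative of the projective map varies by a factor of at most 9. By \eqref{N}, $N\circ\gamma-N$ is a quadratic form. Hence $N$ agrees with some quadratic form on each of a sequence of subsets of the segment whose measures tend to the full measure.

Any two late subsets overlap in positive measure, so the forms coincide. By continuity $N$ is itself a quadratic form. As it vanishes on the axes, it is a multiple of $pq$. This contradicts $N(1,1)=\frac14$ and $N(1,2)=\frac23$.

Finally, $p+q\le\sqrt E$. So \eqref{err} and \eqref{cstar} give $\nu/E\le c_*+E^{-1/2}<\frac2{13}$ for non-tiling pairs with $E\ge109$. In Table \ref{tab1} the largest value of $\nu/E$ is $\frac2{13}$, attained at $(1,2)$. The ratio $\nu/E$ is unchanged by tiling. Thus $\nu\le\frac2{13}E$ for all modes, with equality for every pair $(d,2d)$. This gives the stated upper limit.
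\end{proof}

\section{Summary and discussion}

The nodal count of every antisymmetric Lam\'e mode now follows from a finite Euclidean algorithm on its quantum numbers. Two facts lie behind this. First, the eigenfunction factorises on the lines of two triangular lattices, and their cells admit only one way of joining the signs. Secondly, once the inner layers are removed, the connections that remain depend on $\tau$ only up to sign and modulo 1. The freedom of sign, and the existence of the two representations \eqref{forms}, supply the relations that a difference equation at fixed $n$ does not contain.

The statistics show a wide gap between typical and exceptional modes. The limiting distribution ends at about $0.190$, while the tilings of the second eigenfunction reach about $0.509$. These statements concern the Lam\'e basis, and we make no claim about other combinations within a degenerate eigenspace.

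\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We evaluate the differences of the sum $S$ in \eqref{count}. Write $\tau=r/s$ in lowest terms. Put $w=3$ for the choice (I) and $w=1$ for the choice (II), and let $s'=s/w$. Thus $(r,s,s')$ is $(q,3p,p)$ or $(p,q,q)$. For each rhombus write
\[
\|\tau i\|=x/s,\qquad\|3\tau l\|=wy/s,
\]
with integers $0\le x\le s/2$ and $0\le y\le s'/2$. Its contribution to $S$ is $\lfloor(r+x+wy)/s\rfloor$.

Each orbit of rhombi under the reflection group of $\HH$ contains exactly one rhombus meeting $\HH$. The orbits correspond to pairs $(i,l)$ with odd sum, taken modulo changes of sign of $i$ and $l$ and modulo the translations of the group. By \eqref{walls}, these translations form the lattice $\Lambda$ generated by $(s,s')$ and $(2s,0)$. Also $x$ and $y$ are the distances of $ri$ and $(3r/w)l$ from $s\Z$ and $s'\Z$.

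If $s$ is odd, the odd classes modulo $\Lambda$ correspond bijectively to $\Z/s\times\Z/s'$. The multipliers $r$ and $3r/w$ are units there. So each pair $(x,y)$ with $0\le x<s/2$ and $0\le y<s'/2$ occurs exactly once.

If $s$ is even, the map $(i,l)\mapsto(ri,3rl/w)$ is an automorphism of $\Z^2/\Lambda$ that preserves parity and commutes with the changes of sign. The orbits are then represented by the odd points of the rectangle $[0,s]\times[0,s']$, modulo its half-turn. The pair $(x,y)$ gives the distances of the point from the nearest sides. The corners and the centre of the rectangle are even points.

In both cases the number of rhombi is $M=\lfloor(s+1)(s'+1)/4\rfloor$, and so
\begin{equation}\label{A1}
S(\tau+1)-S(\tau)=M.
\end{equation}
For $0<r<s/2$ we have
\[
S(1-\tau)-S(\tau)=M-\#\{x+wy<r\}-\#\{x+wy\ge s-r\}.
\]
Let $f(t)$ be the number of solutions of $x+wy=t$ in nonnegative integers, and let $F(t)=\sum_{t'\le t}f(t')$. Because $r<s/2$, the size of the rectangle imposes no further restriction in the counts below.

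For odd $s$ the first set has $F(r-1)$ elements. Measuring $x$ and $y$ down from $(s-1)/2$ and $(s'-1)/2$ shows that the second has $F(r-\frac{w+1}2)$.

For even $s$ the number $r$ is odd. The first set comes from two inequivalent corners and has $2\sum f(t)$ elements, summed over odd $t<r$. The second consists of the points $(x',y')$, measured from the centre and taken up to sign, for which $t=|x'|+w|y'|$ is odd and at most $r$. For each such $t$ there are $f(t-1)+f(t-w)$ of them. The total for the two sets is the same as for odd $s$. Hence
\begin{equation}\label{A2}
S(1-\tau)-S(\tau)=M-F(r-1)-F\big(r-\tfrac{w+1}2\big).
\end{equation}

For $w=1$ we have $F(t)=(t+1)(t+2)/2$, and the two terms add up to $r(r+1)$. For $w=3$ we have $F(t)=\lfloor(t+2)(t+3)/6\rfloor$, and they add up to $\lfloor(r+1)^2/3\rfloor$, since $3\nmid r$. Equations \eqref{A1} and \eqref{A2} are therefore the right sides of \eqref{r1}--\eqref{r4}.

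\medskip
We close with three questions left open by this work.
\begin{enumerate}
\item Is the distribution in Theorem \ref{stat} singular with respect to Lebesgue measure?
\item Do the recurrences lead to a trace formula for the cumulative count, of the kind suggested in \cite{abfg,sj1}?
\item How does the count vary along the mixtures of a symmetric mode and its antisymmetric partner? The factorisation on the $\zeta$-lines is not available for them.
\end{enumerate}

\end{document}
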